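# Multivariate outlier detection with false discovery rate control: when can the null be learned from the data?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ independent vectors in $\mathbb R^d$. All but at most $k$ follow a Gaussian null with unknown mean and covariance, and the others are arbitrary. An oracle knowing the null would apply the Benjamini–Hochberg procedure to the Mahalanobis distances. We prove that its false discovery rate and its power can be asymptotically matched if and only if
$$k\ll \frac{n}{\log n+\sqrt{d\log n}}\qquad\text{and}\qquad d\ll\frac{n}{\log n\,\log(k+1)},$$
and that a polynomial-time procedure does so throughout this region. The case $d=1$ contains the $n/\log n$ boundary of Roquain and Verzelen. The positive result rests on a dimension-free phenomenon: the Mahalanobis distance of each observation can be estimated at the one-dimensional minimax rate $k/n+n^{-1/2}$, even when $d$ is proportional to $n$ and the covariance cannot be estimated consistently. Finally, in high dimension the Gaussian assumption can be dropped. Over a nonparametric class of nulls, the oracle can still be mimicked up to the same boundary, within logarithmic factors.

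## 1. Introduction

### 1.1 Background

Multiple testing theory usually takes the null distribution as given, although it often has to be fitted to the very data being tested. Efron (2004) called such a fit an *empirical null*. For scalar observations and a Gaussian null, Roquain and Verzelen (2022) determined its cost. The Benjamini–Hochberg (BH) procedure based on the true null can be mimicked when the number $k$ of false nulls satisfies $k\ll n/\log n$, and cannot be when $k\gg n/\log n$.

For vector observations, this is the classical problem of multivariate outlier detection. The standard method fits a robust mean and covariance, and compares the resulting Mahalanobis distances to a cutoff (Rousseeuw and van Zomeren, 1990; Hardin and Rocke, 2005; Cerioli, 2010). Cerioli and Farcomeni (2011) proposed choosing the cutoff by the false discovery rate (FDR), and assessed this by simulation. Three difficulties arise that have no scalar counterpart. The null has about $d^2/2$ parameters. Outliers sharing a direction can mask one another. And the classical robust estimators are not known to be computable in polynomial time.

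### 1.2 Aim

We address the following question.

> *For which triples $(n,d,k)$ can outliers be identified as well as if the null were known, and can this be done efficiently?*

Robust covariance estimation does not answer it. Matching the oracle requires distances with relative error $o(1/\Lambda)$, where
$$\Lambda=\sqrt{(d+\log n)\log n}.$$
The minimax error for the covariance in operator norm is of order $\sqrt{d/n}+k/n$ (Chen, Gao and Ren, 2018). A plug-in argument based on it therefore stops at $d^2\log n\ll n$.

### 1.3 Our contribution

Our main result, Theorem 2.2, is the necessary and sufficient condition stated in the abstract. It allows the dimension to be almost as large as the sample size. Three further results support and extend it.

* **Dimension-free distances.** When $d,k\le cn$, a calibrated outlyingness estimates the Mahalanobis distance of any given observation at the optimal relative rate $k/n+n^{-1/2}$ (Theorem 3.3). Consequently, the excess squared distance needed to identify an outlier is of exact order $\sqrt{d\log n}+\log n+kd/n$ (Corollary 3.4).
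* **Computation.** This outlyingness is the value of a nonconvex program. When $k\le cn/\Lambda$, a pruning rule deletes only outliers and makes the program convex (Theorem 3.5).
* **Nonparametric nulls.** Roquain and Verzelen asked what happens when the null belongs to a nonparametric class. For affine images of independent sub-Gaussian coordinates with unknown laws, we show that the boundary in high dimension is $n/\sqrt d$ up to logarithmic factors (Theorem 4.1). It is reached by applying Efron's scalar empirical null to the outlyingness scores.

### 1.4 Related work

The model and the criterion are those of Roquain and Verzelen (2022), with vectors in place of scalars. Other theory for empirical nulls includes Carpentier et al. (2021), Kotekal and Gao (2024) and Kim, Kim and Park (2026), all for scalar statistics. Conformal methods control the FDR in any dimension, but use an additional sample from the null (Bates et al., 2023).

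Our statistic is a variant of the outlyingness of Stahel (1981) and Donoho (1982), with a bounded loss as in Rousseeuw and Yohai (1984). Depersin and Lecué (2021) gave uniform non-asymptotic bounds for the Stahel–Donoho outlyingness, which involve $\sqrt{d/n}$. We avoid this term by working at one point at a time and removing the bias by simulation, a familiar device for robust distances. The principle that robustness implies concentration, through Hamming isoperimetry, appears in Cherapanamjeri and Lee (2024).

Iterative deletion of influential points goes back at least to Dunagan and Vempala (2004). Our first pruning step uses the $\ell_1$ argument of Spielman, Wang and Wright (2012) and Demanet and Hand (2014). The second adapts the folklore certificate by pairwise inner products, described in Diakonikolas et al. (2024), to an unknown and contaminated metric. That paper estimates the covariance in polynomial time under heavier contamination than ours, with a much larger error than testing requires. Hiding a change of variance behind contamination, as in Theorem 3.1, is the standard two-point device of robust statistics.

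### 1.5 Notation and presentation of the paper

We write $|\cdot|$ for Euclidean norm or cardinality, $\|\cdot\|$ for operator norm, and $a_n\ll b_n$ for $a_n=o(b_n)$. The upper tail functions of $\chi^2_d$ and $\mathcal N(0,1)$ are $\bar F$ and $\bar\Phi$. Positive constants $c,C$ may change from line to line, and $n$ is assumed larger than a constant. We put $\tilde y=(1,y)$ and identify $f\in\mathbb R^{d+1}$ with the affine function $f(y)=\langle f,\tilde y\rangle$.

Section 2 states the main result. Section 3 gives the bounds behind it, Section 4 treats nonparametric nulls, and Section 5 is a discussion. Proofs and auxiliary results are in the appendix.

## 2. Setting and presentation of the main result

### 2.1 Framework

We observe independent $Y_1,\dots,Y_n\in\mathbb R^d$ with joint law $P=\otimes_iP_i$. The model $\mathcal P$ consists of those $P$ for which more than half of the $P_i$ equal a common $\mathcal N(\theta,\Sigma)$, with $\Sigma$ invertible. Their indices form the set $\mathcal H_0$. The other indices form $\mathcal H_1$, and $n_1=|\mathcal H_1|$. The Mahalanobis distances and the oracle $p$-values are
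$$r(y)=|\Sigma^{-1/2}(y-\theta)|,\qquad r_i=r(Y_i),\qquad p_i^*=\bar F(r_i^2).$$
The oracle $\mathrm{BH}^*_\alpha$ rejects $\{i:p_i^*\le\alpha j/n\}$, where $j$ is the largest integer for which this set has at least $j$ elements.

### 2.2 Criteria and AMO procedures

A procedure $R$ returns a subset of $\{1,\dots,n\}$. We allow it to use independent auxiliary randomness, and our lower bounds cover such procedures. Let
$$\mathrm{FDP}(R)=\frac{|R\cap\mathcal H_0|}{|R|\vee1},\qquad \mathrm{TDP}(R)=\frac{|R\cap\mathcal H_1|}{n_1\vee1},\qquad \mathrm{FDR}(R)=\mathbb E\,\mathrm{FDP}(R).$$
We have $\mathrm{FDR}(\mathrm{BH}^*_\alpha)\le\alpha$ (Benjamini and Hochberg, 1995). For an integer $1\le k<n/2$, define
$$\mathbf I(R,k)=\sup_{P\in\mathcal P:\,n_1\le k}\mathrm{FDR}(R),\qquad \mathbf{II}(R,k,\alpha)=\sup_{P\in\mathcal P:\,n_1\le k}\mathbb P\big(\mathrm{TDP}(R)<\mathrm{TDP}(\mathrm{BH}_\alpha^*)\big).$$

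**Definition 2.1** (Roquain and Verzelen, 2022). Given sequences $d=d_n$ and $k=k_n$, a family $(R_\alpha)$ *asymptotically mimics the oracle* (is AMO) if, for some positive $\eta_n\to0$,
$$\limsup_n\sup_{\alpha\in(1/n,1/2)}\{\mathbf I(R_\alpha,k)-\alpha\}\le0,\qquad \lim_n\sup_{\alpha\in(1/n,1/2)}\mathbf{II}(R_\alpha,k,\alpha(1-\eta_n))=0.$$

### 2.3 Main result

Set
$$\Delta=\Lambda\left(\frac kn+\sqrt{\frac{\log(k+1)}n}\right).$$
The convergence $\Delta\to0$ is equivalent to the two conditions in the abstract.

**Theorem 2.2.** *Consider arbitrary sequences $d\ge1$ and $1\le k<n/2$.*

*(i) If $\Delta$ does not tend to zero, no AMO procedure exists.*

*(ii) If $\Delta\to0$, the procedure of Section 3.4 is AMO. It uses a number of arithmetic operations polynomial in $n$.*

The sparsity boundary thus stays at $n/\log n$ while $d\le\log n$, and then decreases as $n/\sqrt{d\log n}$. Part (i) includes sequences lying on the boundary.

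## 3. Lower and upper bounds

### 3.1 Lower bounds

**Theorem 3.1.** *Let $\delta=(k/n)\vee n^{-1/2}$, let $\lambda\in(0,1]$, and define $t_\lambda$ by $\bar F(t_\lambda)=\lambda/n$. Suppose that $R$ has FDR at most $\beta$ under $\mathcal N(0,I_d)^{\otimes n}$, and that $g=1-e^{-\lambda}-\beta>0$. Then there are $P\in\mathcal P$ with $n_1\le k$, and $i\in\mathcal H_1$, such that $r_i^2\ge(1+\delta)t_\lambda$ almost surely and*
$$\mathbb P(R=\emptyset)\ge\frac g{3\lambda}e^{-\sqrt{\lambda/g}}-e^{-\sqrt n/6}.$$

The construction takes a point that looks ordinary and shrinks the null variance in its direction by the factor $1+\delta$. This multiplies its squared distance by $1+\delta$. Either sampling noise or the other outliers conceal the change.

The factor $\log(k+1)$ has a different origin. Among many outliers, some look unremarkable by chance, and catching them forces too many false rejections.

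**Proposition 3.2.** *Suppose that, along a subsequence, $\Lambda^2/n\to0$ and $\Lambda^2\log(k+1)/n$ is bounded away from zero. Then no AMO procedure exists.*

Appendix A proves both results and deduces Theorem 2.2(i).

### 3.2 Dimension-free estimation of the distances

For $K>0$, consider the continuously differentiable loss
$$\rho(u)=\begin{cases}u^2,&|u|\le K,\\ 2K^2-(2K-|u|)^2,&K\le|u|\le2K,\\ 2K^2,&|u|\ge2K.\end{cases}$$
For a finite collection $W$ of points, define
$$L_W(f)=\frac1n\sum_{w\in W}\rho(f(w)),\qquad S(y;W)=\sup\{f(y):L_W(f)\le1\}.\tag{1}$$
The *outlyingness* $S(y;W)$ is the largest value at $y$ of an affine function that is small on the bulk of $W$. It is affine invariant. With the loss $u^2$ and $|W|=n$, its square would be one plus the squared sample Mahalanobis distance.

To calibrate it, simulate $X'=(X_1',\dots,X_n')\sim\mathcal N(0,I_d)^{\otimes n}$. With $e_1$ the first basis vector, put
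$$\hat r(y;W)=\inf\{r\ge1:S(re_1;X')\ge S(y;W)\}.$$
Write $Y_J=(Y_j)_{j\in J}$.

**Theorem 3.3.** *There are numerical constants $K_0,c,C$ with the following property. Let $K=K_0$, $d\vee k\le cn$, $n_1\le k$ and $1\le x\le cn$. For every $y\in\mathbb R^d$, with probability at least $1-5e^{-x}$,*
$$\left|\log\frac{\hat r(y;Y_J)}{r(y)\vee1}\right|\le C\left(\frac kn+\sqrt{\frac xn}\right)\qquad\text{for all }J\supset\mathcal H_0.$$
*For every $i$, the same holds with $y=Y_i$, conditionally on $Y_i$.*

In particular, one can use the whole sample, and $k$ need not be known. The rate $k/n+n^{-1/2}$ cannot be improved in any dimension (Remark A.1).

The dimension disappears for the following reason. Changing one observation changes $\log S$ by $O(1/n)$. This bounds the effect of the outliers by $O(k/n)$, and it also bounds the random fluctuations by $O(n^{-1/2})$. The dimension enters only through a deterministic bias, which the simulated sample shares.

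**Corollary 3.4.** *Let $d\vee k\le cn$, $n_1\le k$ and $s_*=\Lambda+kd/n$. With probability at least $1-C/n$, the rule rejecting when $\hat r(Y_i;Y)^2>d+Cs_*$ makes no false rejection, and rejects every $i$ with $r_i^2\ge d+C's_*$. Conversely, if $\mathbf I(R,k)\le1/2$, then under some $P$ with $n_1\le k$, the procedure $R$ misses an outlier satisfying $r_i^2\ge d+cs_*$ with probability at least $c$.*

### 3.3 Computation

Start from $J=\{1,\dots,n\}$ and prune in two steps, with thresholds $\tau_1=C_1\sqrt{d+\log n}/n$ and $\tau_2=C_2\Lambda/n$.

1. While some $j\in J$ and some affine $f$ satisfy $|f(Y_j)|>\tau_1\sum_{l\in J}|f(Y_l)|$, delete $j$.
2. Form the hat matrix $H_{jl}=\tilde Y_j^\top\big(\sum_{i\in J}\tilde Y_i\tilde Y_i^\top\big)^{-1}\tilde Y_l$, for $j,l\in J$. While $\max_{j\ne l}|H_{jl}|>\tau_2$, delete both members of a maximizing pair and recompute $H$.

For the final set $J$, let $Q(f)=n^{-1}\sum_{j\in J}f(Y_j)^2$.

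**Theorem 3.5.** *For suitable $C_1,C_2,c$, suppose that $d\le cn$, $n_1\le k\le cn/\Lambda$ and $K_0^2\le K^2\le n/(2k)$. With probability at least $1-C/n$, we have $J\supset\mathcal H_0$, the function $L_{Y_J}$ is convex on the ellipsoid $\{Q\le5\}$, and*
$$\{Q\le1\}\subset\{L_{Y_J}\le1\}\subset\{Q\le5\}.$$
*The last two conclusions also hold for the unpruned sample $X'$.*

After whitening by $Q$, the program (1) maximizes a linear function over a convex body lying between balls of radii $1$ and $\sqrt5$. Gradients provide separating hyperplanes. The ellipsoid method and bisection therefore compute $S$ and $\hat r$ to relative accuracy $1/n$ in polynomially many operations. This error is absorbed in $k/n$.

Step 1 consists of at most $n^2$ linear programs. Their whitened feasible sets lie between balls of radii $n^{-1/2}$ and $1$, and the proof only needs their values within a factor $2$.

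### 3.4 Upper bound

Accurate $p$-values do not by themselves give FDR control. The FDP is not monotone in the rejection set, and the estimated non-null $p$-values depend on the null observations. Dependence of this kind can inflate the FDR (Su, 2018). We handle it by perturbing the level slightly.

Given $\hat p_1,\dots,\hat p_n$ and $\zeta\in(0,0.1]$, let $N=\lceil5k+\zeta^{-4}\rceil$. Draw an independent $U$ uniform on $[0,1]$, put $a=\alpha e^{-\zeta U}$, and define
$$\hat\jmath=\max\{0\le j\le N:|\{i:\hat p_i\le aj/n\}|\ge j\},\qquad R_\alpha=\{i:\hat p_i\le a\hat\jmath/n\}.\tag{2}$$
Write $[p]=(p\vee n^{-3})\wedge(N/n)$.

**Lemma 3.6.** *Let the $p_i^*$ be independent, and uniform for $i\in\mathcal H_0$. Suppose that $n_1\le k$, $N\le n/4$, and*
$$\max_i\big|\log[\hat p_i]-\log[p_i^*]\big|\le\zeta^6\tag{3}$$
*with probability at least $1-\varepsilon$. Then, for every $\alpha\in(1/n,1/2)$,*
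$$\mathrm{FDR}(R_\alpha)\le\alpha+10\zeta+\varepsilon,\qquad\mathbb P\big(\mathrm{BH}^*_{\alpha(1-2\zeta)}\not\subset R_\alpha\big)\le\zeta+\varepsilon.$$

Our procedure prunes the sample, sets $\hat p_i=\bar F(\hat r(Y_i;Y_J)^2)$ for every $i\le n$, and applies (2) with $\zeta=\Delta^{1/8}$.

**Theorem 3.7.** *If $\Delta\le c$, this procedure satisfies, for every $\alpha\in(1/n,1/2)$,*
$$\mathbf I(R_\alpha,k)\le\alpha+C\Delta^{1/8},\qquad\mathbf{II}\big(R_\alpha,k,\alpha(1-2\Delta^{1/8})\big)\le C\Delta^{1/8}.$$

Together with Section 3.3, this gives Theorem 2.2(ii).

## 4. Extension to a nonparametric null

Fix a known $\kappa\ge3$. Let the null now be the law of $\theta+B\xi$, with $B$ invertible. The coordinates of $\xi$ are independent, with unknown and possibly different atomless laws satisfying
$$\mathbb E\xi_l=0,\qquad\mathbb E\xi_l^2=1,\qquad\mathbb Ee^{\xi_l^2/\kappa}\le2,\qquad\operatorname{Var}|\xi|^2\ge d/\kappa.\tag{4}$$
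This class contains the Gaussian nulls. The oracle knows the whole null distribution, and $p_i^*$ is the exact upper tail probability of $|\xi|$ at $r_i$. The suprema in Definition 2.1 now range over this larger class.

Prune as before, take $K^2=C\log n$, and compute the scores $T_i=S(Y_i;Y_J)^2$. Let $\hat m$ be their median, and let $\hat\sigma$ be their median absolute deviation divided by $\bar\Phi^{-1}(1/4)$. Use the Gaussian empirical null
$$\hat p_i=\bar\Phi\big((T_i-\hat m)/\hat\sigma\big).\tag{5}$$

**Theorem 4.1.** *Suppose that $\log^3n\ll d\ll n/\log^5n$.*

*(i) If $k\sqrt{d\log n}/n$ does not tend to zero, no AMO procedure exists.*

*(ii) If $k\ll n/(\sqrt d\log^2n)$, the polynomial-time procedure given by (2) and (5) is AMO, provided $\zeta\to0$ slowly enough.*

**Remark 4.2.** Here a large dimension helps. For $d=1$, no AMO procedure exists over this class, even with $k=1$. Indeed, if the null is uniform on $[-\sqrt3,\sqrt3]$, a single outlier uniform on $[3,4]$ has $p^*=0$ and must be rejected with probability tending to one. If the null itself instead puts mass $1/n$ uniformly on $[3,4]$, the same configuration arises without any outlier, with probability tending to $1/e$. The FDR is then at least $1/e-o(1)$ for every $\alpha$.

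## 5. Discussion

Learning a multivariate null for testing is much easier than learning its parameters, because each test needs only one number. Contamination, on the other hand, becomes more harmful as the dimension grows, because that number must be known more precisely.

Our results have limitations. The constants are not optimized, and the FDR guarantee has a vanishing remainder. The rule (2) is randomized and uses the bound $k$, although the distance estimates do not use $k$. Independence between outliers and null observations is used throughout. Finally, Theorem 3.3 holds for $k\le cn$, whereas our algorithm covers $k\le cn/\Lambda$. The low-degree lower bounds in Diakonikolas et al. (2024) suggest that efficient algorithms cannot go much beyond $k=n^{3/2}/d$, a threshold that lies outside the AMO region.

## References

* Bates, S., Candès, E., Lei, L., Romano, Y. and Sesia, M. (2023). Testing for outliers with conformal p-values. *Ann. Statist.* 51.
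* Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate. *J. R. Stat. Soc. B* 57.
* Carpentier, A., Delattre, S., Roquain, E. and Verzelen, N. (2021). Estimating minimum effect with outlier selection. *Ann. Statist.* 49.
* Cerioli, A. (2010). Multivariate outlier detection with high-breakdown estimators. *J. Amer. Statist. Assoc.* 105.
* Cerioli, A. and Farcomeni, A. (2011). Error rates for multivariate outlier detection. *Comput. Statist. Data Anal.* 55.
* Chen, M., Gao, C. and Ren, Z. (2018). Robust covariance and scatter matrix estimation under Huber's contamination model. *Ann. Statist.* 46.
* Cherapanamjeri, Y. and Lee, D. (2024). Heavy-tailed contamination is easier than adversarial contamination. arXiv:2411.15306.
* Demanet, L. and Hand, P. (2014). Scaling law for recovering the sparsest element in a subspace. *Inf. Inference* 3.
* Depersin, J. and Lecué, G. (2021). On the robustness to adversarial corruption and to heavy-tailed data of the Stahel–Donoho median of means. arXiv:2101.09117.
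* Diakonikolas, I., Hopkins, S., Pensia, A. and Tiegel, S. (2024). SoS certificates for sparse singular values and their applications. arXiv:2412.21203.
* Donoho, D. (1982). *Breakdown properties of multivariate location estimators.* Qualifying paper, Harvard.
* Dunagan, J. and Vempala, S. (2004). Optimal outlier removal in high-dimensional spaces. *J. Comput. System Sci.* 68.
* Efron, B. (2004). Large-scale simultaneous hypothesis testing: the choice of a null hypothesis. *J. Amer. Statist. Assoc.* 99.
* Hardin, J. and Rocke, D. (2005). The distribution of robust distances. *J. Comput. Graph. Statist.* 14.
* Kim, K., Kim, J. and Park, J. (2026). Empirical null estimation via adaptive shifting and tail reconstruction for large-scale multiple testing. arXiv:2611.30122.
* Kotekal, S. and Gao, C. (2024). Optimal estimation of the null distribution in large-scale inference. Preprint.
* Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28.
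* Petrov, V. (1975). *Sums of Independent Random Variables.* Springer.
* Roquain, E. and Verzelen, N. (2022). False discovery rate control with unknown null distribution: is it possible to mimic the oracle? *Ann. Statist.* 50. arXiv:1912.03109.
* Rousseeuw, P. and van Zomeren, B. (1990). Unmasking multivariate outliers and leverage points. *J. Amer. Statist. Assoc.* 85.
* Rousseeuw, P. and Yohai, V. (1984). Robust regression by means of S-estimators. *Lecture Notes in Statistics* 26.
* Spielman, D., Wang, H. and Wright, J. (2012). Exact recovery of sparsely-used dictionaries. *COLT.*
* Stahel, W. (1981). *Robuste Schätzungen.* PhD thesis, ETH Zürich.
* Su, W. (2018). The FDR-linking theorem. Preprint.
* Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In *Compressed Sensing*, Cambridge University Press.

## Appendix A. Proofs of the lower bounds

Write $v_j=Y_j/|Y_j|$. The facts on $\bar F$ used here are in Appendix F.

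### A.1 Proof of Theorem 3.1

**Step 1: a least favorable mixture.** If $k\ge\sqrt n$, put $\pi=k/(2n)$ and $\delta'=0$. Otherwise put $\pi=0$ and $\delta'=\delta$. For a unit vector $v$, let $\nu_{v,\delta}=\mathcal N(0,(I+\delta vv^\top)^{-1})$. Since $(1+2\pi)(1-\pi)^2\le1$, in both cases
$$(1-\pi)\frac{d\nu_{v,\delta}}{d\nu_{v,\delta'}}\le(1-\pi)\sqrt{\frac{1+\delta}{1+\delta'}}\le1.$$
Hence $\nu_{v,\delta'}=(1-\pi)\nu_{v,\delta}+\pi q_v$ for some probability measure $q_v$.

Draw $P$ as follows. Choose $i$ uniformly, draw $y$ from $\mathcal N(0,I)$ conditioned on $\mathcal A=\{|y|^2\ge t_\lambda\}$, and let $P_i$ be the point mass at $y$. With $v=y/|y|$, let each other marginal independently be $q_v$ with probability $\pi$, and $\nu_{v,\delta}$ otherwise. By Chernoff's inequality, with probability at least $1-e^{-\sqrt n/6}$ this gives $P\in\mathcal P$ with null $\nu_{v,\delta}$ and $n_1\le k$. In that case $r_i^2=(1+\delta)|y|^2$.

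**Step 2: comparison with the global null.** The mixture has density $\lambda^{-1}\sum_j\mathbf 1_{\mathcal A}(Y_j)D_j$ with respect to $P_0=\mathcal N(0,I)^{\otimes n}$, where
$$\log D_j=\frac{n-1}2\log(1+\delta')-\frac{\delta'}2\sum_{l\ne j}\langle v_j,Y_l\rangle^2\ge-\frac14-\frac{\delta'}2\sum_{l\ne j}\big(\langle v_j,Y_l\rangle^2-1\big).$$
Under $P_0$ and given $Y_j$, the last term is centered with variance at most $1/2$. By Chebyshev's inequality and a union bound, the probability that some $Y_j\in\mathcal A$ has $\log D_j<-1/4-\sqrt{\lambda/g}$ is at most $g/2$.

Also, $P_0(R\ne\emptyset)\le\beta$, and some $Y_j$ lies in $\mathcal A$ with probability at least $1-e^{-\lambda}$. So with $P_0$-probability at least $g/2$, we have $R=\emptyset$ and the density is at least $\lambda^{-1}e^{-1/4-\sqrt{\lambda/g}}$. Integrating the density over this event, and discarding the exceptional $P$ of Step 1, proves the theorem. ∎

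**Remark A.1.** At $y=2v$, the distances under the nulls $\mathcal N(0,I)$ and $\nu_{v,\delta}$ differ by the factor $\sqrt{1+\delta}$. Contaminating the second null by $q_v$ as above gives the law $\nu_{v,\delta'}^{\otimes n}$, and $\mathrm{KL}(P_0\,\|\,\nu_{v,\delta'}^{\otimes n})\le n\delta'^2/4\le1/4$. Le Cam's two-point argument shows that the rate $k/n+n^{-1/2}$ in Theorem 3.3 is optimal.

### A.2 Proof of Proposition 3.2

Work along the subsequence, and suppose that $(R_\alpha)$ is AMO. The assumptions give $k\to\infty$ and $d\ge cn/\log^2n$. Put
$$m=k^{1/10},\qquad\delta=\tfrac15\sqrt{(\log m)/n}.$$
Then $\delta m^2\to0$, and $\delta\Lambda$ is bounded below. By Lemma F.1(b), there is a fixed $h\in(0,1)$ such that
$$\bar F((1+\delta)t)\le(1+h)^{-3}\bar F(t)\qquad\text{whenever }\bar F(t)\le n^{-1/2}.\tag{6}$$
Choose
$$\alpha=h/5,\qquad\lambda=\alpha(1+h)^2,\qquad\text{so that }\ \lambda<h\ \text{ and }\ \frac\lambda{1+\lambda}>\alpha(1+h).\tag{7}$$
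Let $\mathcal A=\{t\le|y|^2\le5d\}$ have standard Gaussian measure $a=\lambda m/n$. Since $\bar F(5d)\le e^{-d}$, we have $\bar F(t)=a(1+o(1))$.

**Step 1: the mixture.** Include each index in a set $\omega$ independently with probability $\pi=m/n$. For $j\in\omega$, let $P_j$ be a point mass drawn from $\mathcal N(0,I)$ conditioned on $\mathcal A$. The remaining observations are centered Gaussian with precision matrix $I+\delta\sum_{j\in\omega}v_jv_j^\top$.

With probability tending to one, $\big||\omega|-m\big|\le m^{2/3}$, and so $|\omega|\le k$. Each $j\in\omega$ has $r_j^2\ge(1+\delta)t$. By (6), for large $n$,
$$p_j^*\le(1+o(1))\frac{\alpha m}{(1+h)n}\le\frac{\alpha(1-\eta_n)|\omega|}n.$$
The oracle at level $\alpha(1-\eta_n)$ thus rejects all of $\omega$. The AMO property gives
$$\mathbb P(\omega\subset R_\alpha)\to1.\tag{8}$$

**Step 2: the candidates.** Let $\mathcal C=\{j:Y_j\in\mathcal A\}$, which contains $\omega$. When $|\omega|\le2m$, the density of the null with respect to $\mathcal N(0,I)$ lies between $1-\frac\delta2\sum_{j\in\omega}\langle v_j,y\rangle^2$ and $e^{\delta m}$. Under $\mathcal N(0,I)$ conditioned on $\mathcal A$, the direction is uniform and $\mathbb E\langle v,y\rangle^2\le5$ for every unit $v$.

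Each null observation therefore falls in $\mathcal A$ with probability $a(1+o(1))$, and satisfies $\mathbb E[\mathbf 1_{\mathcal A}(Y_i)\langle v_i,v\rangle^2]\le2a/d$. The directions of the outliers are independent and uniform. Hence
$$|\mathcal C\setminus\omega|=\lambda m(1+o_P(1)),\qquad\Gamma:=\sum_{i\ne j\in\mathcal C}\langle v_i,v_j\rangle^2=O_P(m^2/d).\tag{9}$$

**Step 3: the posterior is almost a product.** For $w\subset\mathcal C$, the probability $\mathbb P(\omega=w\mid Y)$ is proportional to
$$\Big(\frac\pi{a(1-\pi)}\Big)^{|w|}\det\Big(I+\delta\sum_{j\in w}v_jv_j^\top\Big)^{(n-|w|)/2}\exp\Big(-\frac\delta2\sum_{j\in w}\sum_{i\notin w}\langle v_j,Y_i\rangle^2\Big).$$
The off-diagonal part of the Gram matrix of $(v_j)_{j\in w}$ has trace zero and squared Frobenius norm at most $\Gamma$. When $\Gamma\le1$, the log-determinant is therefore $|w|\log(1+\delta)+O(\delta^2\Gamma)$. Uniformly in $w$, the logarithm of the displayed weight equals
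$$\sum_{j\in w}\log o_j+O\big(n\delta^2\Gamma+\delta|\mathcal C|^2+\delta d\Gamma\big),$$
where
$$o_j=\frac{\pi(1+\delta)^{n/2}}{a(1-\pi)}\exp\Big(-\frac\delta2\sum_{i\notin\mathcal C}\langle v_j,Y_i\rangle^2\Big).$$
The remainder is $o_P(1)$ by (9).

The sum in $o_j$ is at most the sum over all null indices $i\ne j$. Given $P$ and $Y_j$, the latter is stochastically dominated by $\chi_n^2$, so it exceeds $n+4\sqrt{n\log m}$ with probability at most $m^{-2}$. A union bound over the $O(m)$ expected candidates shows that, with probability tending to one, every $j\in\mathcal C$ satisfies
$$\log o_j\ge-n\delta^2/4-2\delta\sqrt{n\log m}\ge-\tfrac12\log m.$$
Here we used $\pi\ge a$.

**Step 4: too many false rejections.** With probability tending to one,
$$\mathbb P(\omega\subset R_\alpha\mid Y,R_\alpha)\le2\prod_{j\in\mathcal C\setminus R_\alpha}(1+o_j)^{-1}\le2(1+m^{-1/2})^{-|\mathcal C\setminus R_\alpha|}.$$
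With (8), this forces $|\mathcal C\setminus R_\alpha|\le m^{2/3}$ with probability tending to one. By (9), $\mathrm{FDP}(R_\alpha)\ge\lambda/(1+\lambda)-o_P(1)$. Averaging over $P$ and using (7) gives $\liminf\mathbf I(R_\alpha,k)>\alpha$, a contradiction. ∎

### A.3 Proof of Theorem 2.2(i)

Let $\delta=(k/n)\vee n^{-1/2}$. If $\delta\Lambda\to0$ but $\Delta\not\to0$, Proposition 3.2 applies.

Otherwise $\delta\Lambda$ is bounded below along a subsequence, and (6) holds there for some fixed $h$. Take $\alpha,\lambda$ as in (7) and $\beta=\alpha(1+h)$. Then $g>0$, because $1-e^{-\lambda}\ge\lambda/(1+\lambda)$. An AMO procedure eventually has FDR at most $\beta$, so Theorem 3.1 applies. The resulting outlier has $p_i^*\le\alpha/((1+h)n)$, and for large $n$ it is always rejected by $\mathrm{BH}^*_{\alpha(1-\eta_n)}$. But $\mathbb P(R_\alpha=\emptyset)$ stays bounded away from zero, which contradicts the AMO property. ∎

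## Appendix B. Proof of Theorem 3.3

By affine invariance, we assume from now on that the null has mean zero and identity covariance. Lemmas B.1–B.3 and Appendix C hold for every null satisfying (4), with constants depending only on $\kappa$.

For such a null, $\tilde\xi$ has identity second-moment matrix and uniformly sub-Gaussian projections. In particular, for every fixed $f$, and with $D=C\sqrt{d+\log n}$,
$$\mathbb P\big(|f(\xi)|>C\sqrt{\log n}\,|f|\big)\le n^{-3},\qquad\mathbb P(|\tilde\xi|>D)\le n^{-2}.\tag{10}$$
Let $X$ be an i.i.d. null sample of size $n$, with $X_j=Y_j$ for $j\in\mathcal H_0$.

Given a constant $\beta_0>0$, call a sample $z=(z_1,\dots,z_n)$ *regular* if, for all $f$ and all index sets $E$ with $|E|\le\beta_0n$,
$$\Big|\frac1n\sum_jf(z_j)^2-|f|^2\Big|\le0.01|f|^2,\qquad\frac1n\sum_{j\in E}f(z_j)^2\le0.01|f|^2.$$

**Lemma B.1.** *If $\beta_0$ is small enough and $d\le cn$, then $X$ is regular with probability at least $1-e^{-cn}$.*

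*Proof.* Apply (F2) to the whole sample, and to each subsample of size $\lfloor\beta_0n\rfloor$, with $t=10^{-3}\sqrt n$. There are at most $\exp(\beta_0n\log(e/\beta_0))$ subsamples, so a union bound suffices for small $\beta_0$. ∎

Fix such a $\beta_0$, set $K_0=\sqrt{5/\beta_0}$, and let $K\ge K_0$.

**Lemma B.2 (stability).** *Let $z$ be regular. For every $y$, we have $0.99|\tilde y|\le S(y;z)\le1.02|\tilde y|$. If $\sup_f|L_W(f)-L_z(f)|\le u\le1$, then*
$$(1-u)S(y;z)\le S(y;W)\le(1+u)S(y;z).$$

*Proof.* If $|f|\le2$, at most $4.04n/K^2\le\beta_0n$ indices have $|f(z_j)|>K$. Hence
$$0.98|f|^2\le\frac1n\sum_jf(z_j)^2\mathbf 1\{|f(z_j)|\le K\}\le L_z(f)\le1.01|f|^2.\tag{11}$$
Since $L_z$ is nondecreasing along rays, it follows that
$$L_z(f)\le3\quad\Longrightarrow\quad|f|\le2.\tag{12}$$
These two relations give the first claim.

Next, $t\rho'(t)\ge2t^2\mathbf 1\{|t|\le K\}$. By (11), $s\frac d{ds}L_z(sf)\ge L_z(sf)$ as long as $|sf|\le2$. Thus $L_z(sf)\le sL_z(f)$ for $s\in[0,1]$ and $|f|\le2$.

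If $L_W(f)\le1$, then $L_z(f)\le1+u$, and so $L_z(f/(1+u))\le1$. If $L_z(f)\le1$, then $L_z((1-u)f)\le1-u$, and so $L_W((1-u)f)\le1$. ∎

Let $s(y)$ be the smallest median of $S(y;X)$.

**Lemma B.3 (concentration).** *Let $d\le cn$ and $x\ge1$, and suppose that $u=2K^2(m/n+2\sqrt{x/n})\le1$. For each $y$, with probability at least $1-2e^{-x}$, we have $|S(y;W)/s(y)-1|\le u$ for every $W$ obtained from $X$ by deleting at most $m$ points and adding at most $m$ points.*

*Proof.* Consider the set of regular $z$ with $S(y;z)\le s(y)$, and the set of regular $z$ with $S(y;z)\ge s(y)$. Each has probability at least $1/4$. The Hamming distance from $X$ to either set has differences bounded by one.

By the lower tail in (F3), the mean of this distance is at most $\sqrt{n\log2}$. By the upper tail, the distance is at most $2\sqrt{nx}$ with probability at least $1-e^{-x}$. When both distances satisfy this bound, each set contains a $z$ with $\sup_f|L_W(f)-L_z(f)|\le u$, because $0\le\rho\le2K^2$. Lemma B.2 gives the two required inequalities. ∎

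*Proof of Theorem 3.3.* Put $\varphi(r)=S(re_1;X')$. This is a supremum of affine functions of $r$, hence convex. If $X'$ is regular, Lemma B.2 gives $\varphi(0)\le\frac34\varphi(r)$ for $r\ge1$. For $r,t\ge1$, convexity then yields
$$\varphi(tr)\ge\varphi(r)+(t-1)(\varphi(r)-\varphi(0))\ge\Big(1+\frac{t-1}4\Big)\varphi(r)\ge t^{1/4}\varphi(r).$$
Also $\varphi\le\varphi(1)$ on $[0,1]$. The map $S\mapsto\inf\{r\ge1:\varphi(r)\ge S\}$ is therefore $4$-Lipschitz on the logarithmic scale, and it sends $\varphi(|y|)$ to $|y|\vee1$.

For the Gaussian null, rotation invariance gives $s(y)=s(|y|e_1)$. Apply Lemma B.3 to $X$ at $y$ with $m=k$, and to $X'$ at $|y|e_1$ with $m=0$. With probability at least $1-4e^{-x}$,
$$\big|\log S(y;Y_J)-\log\varphi(|y|)\big|\le C\big(k/n+\sqrt{x/n}\big)\qquad\text{for all }J\supset\mathcal H_0.$$
Adding the probability $e^{-cn}\le e^{-x}$ that $X'$ is not regular proves the first assertion.

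Conditionally on $Y_i=y$, the other observations keep their laws. Treating $Y_i$ as one more contaminating point, we repeat the argument with $m=k+1\le2k$. ∎

*Proof of Corollary 3.4.* Take $x=2\log n$. With probability at least $1-C/n$, every null has $r_i^2\le d+C\Lambda$ by (F1), and every $\hat r(Y_i;Y)^2$ is within a factor $e^{\epsilon}$ of $r_i^2\vee1$, where $\epsilon=C(k/n+\sqrt{\log n/n})\le1$. Since $\epsilon d\le Cs_*$, the first claim follows.

For the converse, use Theorem 3.1 with $\lambda=1$ and $\beta=1/2$. Lemma F.1(b) gives $(1+\delta)t_1\ge d+c\Lambda+kd/n$. ∎

## Appendix C. Proof of Theorem 3.5

Write $Z_j=\tilde Y_j$, $A=\sum_{j\in\mathcal H_0}Z_jZ_j^\top$ and $G_{jl}=Z_j^\top A^{-1}Z_l$. For $j\in\mathcal H_0$, put $A_j=A-Z_jZ_j^\top$.

If $X$ is regular, then $A_j\succeq0.98nI$. The Sherman–Morrison formula gives $|G_{jl}|\le|Z_j^\top A_j^{-1}Z_l|$, and $Z_j$ is independent of $(A_j,Z_l)$ for $l\ne j$. By (10), with probability at least $1-C/n$, the sample $X$ is regular and
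$$|Z_j|\le D,\qquad|G_{jl}|\le C\sqrt{\log n}\,|Z_l|/n\qquad\text{for all }j\in\mathcal H_0,\ l\ne j.\tag{13}$$
We work on this event.

**Step 1: the remaining points have bounded norm.** For $|f|=1$, regularity and (11) with $K=K_0$ give
$$\frac n{2K_0}\le\sum_{j\in\mathcal H_0}|f(Y_j)|\le2n.$$
With $\tau_1=2K_0D/n$, no null observation is therefore ever deleted in the first step.

At its end, $|f(Y_j)|\le2\tau_1\sum_{l\in J}|f(Y_l)|$ for all $f$ and all $j\in J$. The factor $2$ allows for approximate computation. Sum this over $j\in J\cap\mathcal H_1$ and use $2k\tau_1\le1/2$ to get $\sum_{l\in J}|f(Y_l)|\le4n|f|$. Hence $|Z_j|\le16K_0D$ for all $j\in J$. By (13),
$$|G_{jl}|\le\gamma:=C\Lambda/n\qquad\text{for all }j\in\mathcal H_0,\ l\in J\setminus\{j\}.$$

**Step 2: a maximizing pair consists of two outliers.** Set $\tau_2=4\gamma$, and take $c$ small enough that $k\gamma\le1/2$. Suppose that the current set is $J=\mathcal H_0\cup O$ with $O\subset\mathcal H_1$, and put $B=\sum_{o\in O}Z_oZ_o^\top$. The identity $(A+B)^{-1}=A^{-1}-A^{-1}B(A+B)^{-1}$ reads
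$$H_{jl}=G_{jl}-\sum_{o\in O}G_{jo}H_{ol}.$$
Let $h=\max_{j\ne l}|H_{jl}|$, and recall that $0\le H_{ll}\le1$. For $j\in\mathcal H_0$ and $l\ne j$, we obtain
$$|H_{jl}|\le\gamma(2+kh)\le2\gamma+h/2.$$
This is smaller than $h$ whenever $h>\tau_2$. By induction, no null observation is deleted in the second step.

**Step 3: the remaining outliers are spectrally small.** At termination, bounding row sums gives
$$\|H_{OO}\|\le CD^2/n+k\tau_2\le0.005$$
for small $c$. The matrices $H_{OO}$ and $(A+B)^{-1/2}B(A+B)^{-1/2}$ have the same nonzero eigenvalues. So $B\preceq0.005(A+B)$, and hence $B\preceq0.01nI$.

**Step 4: convexity.** We now have $0.98|f|^2\le Q(f)\le1.02|f|^2$. If $L_{Y_J}(f)\le1$, then $L_X(f)\le1+2K^2k/n\le2$. By (12), $|f|\le2$ and $Q(f)\le5$. The other inclusion follows from $\rho(t)\le t^2$.

If $Q(f)\le5$, the set $E=\{j\in J:|f(Y_j)|\ge K\}$ has at most $\beta_0n$ elements. Along any line, $L_{Y_J}$ is continuously differentiable and piecewise quadratic. Its second derivative at $f$ in a direction $e$, where it exists, is at least
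$$2Q(e)-\frac4n\sum_{j\in E}e(Y_j)^2\ge\big(1.96-4(0.01+0.01)\big)|e|^2\ge0.$$
Here regularity controls the null indices in $E$, and Step 3 controls the outliers. This proves convexity. With $O=\emptyset$, this last step applies to any regular sample, in particular to $X'$. ∎

## Appendix D. Proofs of the upper bounds

### D.1 Proof of Lemma 3.6

Put $\eta=\zeta^6$, $M=\zeta^{-4}$, $b_\pm=ae^{\pm\eta}$, $\pi_0=|\mathcal H_0|/n$ and $V(t)=|\{i\in\mathcal H_0:p_i^*\le t\}|$.

**Step 1: large rejection sets.** The process $V(t)/(nt)$ is a martingale as $t$ decreases. By Kolmogorov's maximal inequality, it stays within $\zeta$ of $\pi_0$ on $[\zeta M/n,1]$ with probability at least $1-1/(\zeta^3M)=1-\zeta$. On this event,
$$|V(bj/n)/j-b\pi_0|\le2\zeta\qquad\text{for all }b\in(0,1],\ M\le j\le n.\tag{14}$$
For $b<\zeta$, this follows from $V(bj/n)\le V(\zeta j/n)$.

If $j=|\mathrm{BH}^*_{b_-}|\ge M$, then (14) gives $j\le k+(1/2+2\zeta)j$, so $j\le5k$. In all cases, $|\mathrm{BH}^*_{b_-}|\le N$.

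**Step 2: comparison with the oracle.** Assume (3) and (14). For $1\le j\le N$, the thresholds $aj/n$ and $b_\pm j/n$ lie in $(n^{-3},N/n)$. Therefore
$$p_i^*\le b_-j/n\ \Longrightarrow\ \hat p_i\le aj/n\ \Longrightarrow\ p_i^*\le b_+j/n.$$
The definitions of the procedures and Step 1 give
$$\mathrm{BH}^*_{b_-}\subset R_\alpha\subset\mathrm{BH}^*_{b_+},\qquad|\mathrm{BH}^*_{b_-}|\le\hat\jmath\le|\mathrm{BH}^*_{b_+}|.$$
Since $b_-\ge\alpha(1-2\zeta)$, the power statement follows.

**Step 3: the FDR.** If $\hat\jmath\ge M$, two uses of (14) give
$$\mathrm{FDP}(R_\alpha)\le V(b_+\hat\jmath/n)/\hat\jmath\le b_+\pi_0+2\zeta\le\mathrm{FDP}(\mathrm{BH}^*_{b_+})+4\zeta.$$
If $\hat\jmath<M$, then $R_\alpha=\mathrm{BH}^*_{b_+}$ unless $[b_-,b_+]$ contains one of the first $\lceil M\rceil$ jumps of $b\mapsto|\mathrm{BH}^*_b|$. These jumps are independent of $U$, so this exception has probability at most $2\lceil M\rceil\eta/\zeta\le4\zeta$. Finally, $b_+$ is independent of the $p_i^*$. Collecting the terms,
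$$\mathrm{FDR}(R_\alpha)\le\alpha e^\eta+4\zeta+4\zeta+\zeta+\varepsilon\le\alpha+10\zeta+\varepsilon.\qquad∎$$

### D.2 Proof of Theorem 3.7

For small $\Delta$, the assumptions of Theorems 3.3 and 3.5 hold. Also $N\le n/4$, because $\zeta^{-4}=\Delta^{-1/2}\le Cn^{1/4}$. It remains to check (3).

Let $\ell(r)=\log\big(n(\bar F(r^2)\vee n^{-3})\big)$. By Lemma F.1(a), $\ell$ is $C\Lambda$-Lipschitz in $\log r$. Put
$$u_i=\ell(r_i\vee1),\qquad\hat u_i=\ell(\hat r(Y_i;Y_J)),\qquad x_i=2(u_i\vee\log N)\le2\log n.$$
Since $\bar F(1)\ge1/4$, we have $e^{u_i}\ge np_i^*/4$. Hence
$$\sum_i\mathbb Ee^{-x_i}\le\frac k{N^2}+n\int_0^1\Big(N\vee\frac{np}4\Big)^{-2}dp\le\frac9N.$$
Apply Theorem 3.3 conditionally on each $Y_i$ with $x=x_i$, and use $J\supset\mathcal H_0$ from Theorem 3.5. With probability at least $1-C/N$, for all $i$,
$$|\hat u_i-u_i|\le C\Lambda\Big(\frac kn+\sqrt{\frac{\log N}n}\Big)\Big(1\vee\frac{u_i}{\log N}\Big)\le\zeta^6\Big(1\vee\frac{u_i}{\log N}\Big).$$
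The second inequality uses $\log N\le C\log(k+1)\log(1/\zeta)$ and $\Delta=\zeta^8$.

If $u_i\le\log N$, then $|\hat u_i-u_i|\le\zeta^6$. If $u_i>\log N$, then $\hat u_i\ge\log N-\zeta^6$. In both cases, $\hat u_i\wedge\log N$ and $u_i\wedge\log N$ differ by at most $\zeta^6$. As $N/n\le\bar F(1)$, this is (3). Lemma 3.6, with $\varepsilon=C/N\le C\zeta^4$, concludes the proof. ∎

## Appendix E. Proof of Theorem 4.1

Part (i) follows from Theorem 2.2(i), since the class contains the Gaussian nulls. We prove (ii). All bounds are uniform over the class (4). Here $Z_j=\tilde X_j$ and $A=\sum_{j\le n}Z_jZ_j^\top$.

**Step 1: on clean data, $S$ is the classical distance.** Fix $y$. The maximizer of $f(y)$ under $f^\top Af\le n$ is
$$f_y=\sqrt n\,A^{-1}\tilde y\,\big/\,(\tilde y^\top A^{-1}\tilde y)^{1/2}.$$
Arguing as for (13), with probability at least $1-C/n$ the sample $X$ is regular and $\max_j|f_y(X_j)|\le C\sqrt{\log n}$. Choose $K$ larger than this bound. Then $L_X(f)=f^\top Af/n$ near $f_y$, so $f_y$ is a local maximizer in (1). The feasible set is convex by Step 4 of Appendix C. Thus, on this event,
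$$S(y;X)^2=n\,\tilde y^\top A^{-1}\tilde y.\tag{15}$$

**Step 2: the bias does not depend on the direction.** Let $G=(A+I)^{-1}$. Let $G_j$ and $G_{jl}$ be the same matrix with the indicated observations omitted. By Lemma B.1, the operator norms of all these matrices are $O(1/n)$ in $L^4$.

Put $q=Z_1^\top G_1Z_1$. Independence of the coordinates and their bounded fourth moments give
$$\mathbb E[q\mid G_1]=\operatorname{tr}G_1,\qquad\operatorname{Var}(q\mid G_1)\le C\operatorname{tr}G_1^2.$$
Since $0\le\operatorname{tr}G_{1j}-\operatorname{tr}G_1\le\|G_{1j}\|$, the Efron–Stein inequality gives $\operatorname{Var}(\operatorname{tr}G_1)\le C/n$. Hence $\operatorname{Var}q\le C/n$. Set $\mu=1+\mathbb Eq\in[1,C]$.

Let $e$ be a unit vector. From $G(A+I)=I$ and the Sherman–Morrison formula,
$$1=n\,\mathbb E\frac{(e^\top G_1Z_1)(Z_1^\top e)}{1+q}+O(1/n)=\frac n\mu\,\mathbb E[e^\top G_1e]+O(n^{-1/2}).$$
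The last step replaces $q$ by $\mathbb Eq$, using Hölder's inequality with exponents $4,4,2$.

Moreover, $0\le e^\top(G_j-G)e\le(e^\top G_jZ_j)^2$. So $ne^\top Ge$ has mean $\mu+O(n^{-1/2})$ and, by Efron–Stein, variance $O(1/n)$. For regular $X$ we also have $\|A^{-1}-G\|\le C/n^2$. By Chebyshev's inequality and (15), $S(y;X)^2/|\tilde y|^2$ lies within $Cn^{-1/2}$ of $\mu$ with probability greater than $1/2$. Therefore
$$s(y)^2=\mu(1+|y|^2)\big(1+O(n^{-1/2})\big)\qquad\text{uniformly in }y.$$

**Step 3: the scores.** Let $\delta=(k/n+\sqrt{\log n/n})\log n$. Apply Theorem 3.5, and apply Lemma B.3 conditionally on each $Y_i$, with $m=k+1$ and $x=2\log n$. With probability at least $1-C/n$,
$$T_i=\mu(1+r_i^2)(1+O(\delta))\qquad\text{for all }i.$$
Put $\sigma^2=\operatorname{Var}|\xi|^2$, $z_i=(r_i^2-d)/\sigma$ and $z_i'=(T_i/\mu-1-d)/\sigma$. Since $\sigma^2\ge d/\kappa$,
$$|z_i'-z_i|\le C\epsilon(1+|z_i|),\qquad\text{where }\epsilon=\delta\sqrt d+d^{-1/2}.$$
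The assumptions of the theorem give $\epsilon\log n\to0$.

**Step 4: the empirical null.** By the Berry–Esseen and Dvoretzky–Kiefer–Wolfowitz inequalities, and because $k/n\le\epsilon$, the empirical distribution function of the $z_i$ is within $C\epsilon$ of $\Phi$ with probability at least $1-C/n$. By Step 3, the same holds for the $z_i'$ on $[-2,2]$. Their median is therefore $O(\epsilon)$, and their rescaled median absolute deviation is $1+O(\epsilon)$. So $\hat z_i=(T_i-\hat m)/\hat\sigma$ satisfies
$$|\hat z_i-z_i|\le C\epsilon(1+|z_i|).$$

The function $z\mapsto\log[\bar\Phi(z)]$ is $C\sqrt{\log n}$-Lipschitz, and it is constant on each side of the interval $[0,\sqrt{6\log n}]$. Thus $\log[\hat p_i]$ and $\log[\bar\Phi(z_i)]$ differ by at most $C\epsilon\log n$.

By (F4), $\log[\bar\Phi(z_i)]$ and $\log[p_i^*]$ differ by at most $C(\log^3n/d)^{1/2}$ when $z_i$ lies in that interval. Outside it they are equal, by monotonicity and the truncation.

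Choose $\zeta\to0$ with $\zeta^6\ge C\epsilon\log n+C(\log^3n/d)^{1/2}$. Then $N\le n/4$ for large $n$, and (3) holds with probability tending to one. Lemma 3.6 gives the AMO property. ∎

## Appendix F. Auxiliary results

We use the following known facts.

**(F1)** For $x>0$, $\bar F(d+2\sqrt{dx}+2x)\le e^{-x}$ (Laurent and Massart, 2000, Lemma 1).

**(F2)** Consider an $m\times p$ matrix with independent sub-Gaussian rows, each with identity second-moment matrix. With probability at least $1-2e^{-ct^2}$, its singular values lie within $C\sqrt p+t$ of $\sqrt m$. The constants depend only on the sub-Gaussian norm (Vershynin, 2012, Theorem 5.39).

**(F3)** If a function of $n$ independent variables has differences bounded by one, each one-sided deviation of size $t$ from its mean has probability at most $e^{-2t^2/n}$ (McDiarmid's inequality).

**(F4)** Under (4), with $\sigma^2=\operatorname{Var}|\xi|^2$,
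$$\mathbb P(|\xi|^2-d\ge\sigma x)=\bar\Phi(x)\big(1+O((1+x^3)/\sqrt d)\big)$$
uniformly for $0\le x=o(d^{1/6})$. This is Cramér's moderate deviation theorem for independent summands with uniformly bounded exponential moments (Petrov, 1975, Chapter VIII).

**Lemma F.1.** *Let $\psi(u)=-\log\bar F(e^u)$. The following hold uniformly in $d\ge1$.*

*(a) The function $\psi\wedge3\log n$ is $C\Lambda$-Lipschitz.*

*(b) If $\bar F(t)\le n^{-1/2}$, then $t\ge d+c\Lambda$, and $\bar F((1+\delta)t)\le(1+\delta)^{-c\Lambda}\bar F(t)$ for all $\delta>0$.*

*Proof.* Put $t=e^u$ and $w=(t-d)_+$. The density of $\log\chi_d^2$ is proportional to $\exp(du/2-e^u/2)$, so
$$\frac1{\psi'(u)}=\int_0^\infty\exp\big(sd/2-t(e^s-1)/2\big)\,\mathrm ds.$$
Bound the integral above using $e^s-1\ge s$. Bound it below using $e^s-1\le s+s^2$ on $[0,(1+w+\sqrt t)^{-1}]$. This gives
$$w/2\le\psi'(u)\le C(w+\sqrt d).\tag{16}$$
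If $\psi(u)\le3\log n$, then (F1) gives $w\le C\Lambda$, which proves (a).

For (b), the central limit theorem gives $\inf_d\bar F(d)>0$. So $t>d$, and integrating (16) from $\log d$ to $u$ yields
$$\tfrac12\log n\le\psi(u)\le C+C\Big(\frac{w^2}{d+w}+\frac w{\sqrt d}\Big).$$
If $w\le\epsilon\Lambda$ with $\epsilon\le1$, the bracket is at most $C\epsilon\log n$, as one checks separately for $d\ge\log n$ and $d<\log n$. Hence $w\ge c\Lambda$. By (16), $\psi'\ge c\Lambda$ on $[u,\infty)$, which gives the last claim. ∎
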